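\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Remarks}[Theorem]{Remarks}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\OO}{\mathcal O}\newcommand{\UU}{\mathcal U}
\newcommand{\MM}{\mathcal M}\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}\newcommand{\GG}{\mathcal G}
\newcommand{\BB}{\mathcal B}\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}\newcommand{\PP}{\mathcal P}
\newcommand{\ul}{\underline}\newcommand{\wt}{\widetilde}\newcommand{\wh}{\widehat}
\newcommand{\pa}{\partial}\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\GL}{GL}
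\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\ord}{ord}

\title{Moduli Spaces and Classification\\ of $(TE)$-Structures of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(TE)$-structure is a vector bundle on $\C\times M$ with a flat connection which has a pole of Poincar\'e rank~1 along $\{0\}\times M$. Hertling classified them in rank~2 and posed two moduli problems for arbitrary rank. This paper solves both. All marked $(TE)$-structures of rank $r$ over a point, with no restriction on the formal type, form a fine moduli space. It is a Hausdorff complex manifold of dimension $2r^2$. Its monodromy map is flat with reduced fibres, and the semisimple structures are dense in every fibre. The irreducible components of the fibres are determined. The $(TE)$-structures over a manifold are the horizontal maps to these fibres. A removable singularity theorem classifies the generically semisimple ones in every rank: they correspond to the Stokes data which are fixed by a braid monodromy. Over curves this is a bijection, and over higher dimensional bases it is one if singularities in codimension~2 are allowed. As an application, the moduli space of marked isolated hypersurface singularities is thickened to a global $F$-manifold.
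\end{abstract}

\section{Introduction}

A $(TE)$-structure over a complex manifold $M$ consists of a holomorphic vector bundle $H$ on $\C\times M$ and a flat meromorphic connection $\nabla$ for which $z^2\nabla_{\pa_z}$ and $z\nabla_X$ have no poles. Here $z$ is the coordinate on $\C$, and $X$ is any vector field on $M$. This paper constructs the moduli spaces of these structures and classifies the generically semisimple ones, in every rank.

First we give the context. The oscillating integrals of an unfolding of an isolated singularity form a $(TE)$-structure \cite{He03,Sa02}. Up to sign, the critical values are the eigenvalues of the pole part $\UU=[z^2\nabla_{\pa_z}]$. Where these eigenvalues are pairwise different, the structure is called semisimple. There it is described by Stokes data, and its deformations are classical. But the singularity itself sits at a point where all eigenvalues coincide. Near such a point the formal type jumps, and the classical theory does not apply.

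Hertling \cite{He21} classified all $(TE)$-structures of rank~2 by normal forms. For arbitrary rank he introduced markings, and he constructed a moduli space for \emph{good} families of marked regular singular $(TE)$-structures. He raised three problems.
\begin{enumerate}
\item[(1)] Do all marked $(TE)$-structures with given monodromy, including the irregular ones, form a complex space? What is the right notion of a family?
\item[(2)] Is each regular singular $(TE)$-structure of rank $\geq3$ a good family?
\item[(3)] The Torelli problem: Does the $(TE)$-structure of a singularity, with its lattice and pairing, determine that of its universal unfolding?
\end{enumerate}
We solve (1) and (2). We do not solve (3). The results are as follows.

Section~\ref{c2} constructs the moduli space. The marked $(TE)$-structures of rank $r$ over a point form a connected Hausdorff manifold $\MM_r$ of dimension $2r^2$ with a universal family (Theorem~\ref{t2.3}). The fibre $\MM^T$ of the monodromy map over $T\in\GL_r(\C)$ answers~(1). Marked $(TE)$-structures over a manifold are the same as horizontal holomorphic maps to $\MM^T$ (Theorem~\ref{t2.4}). Theorem~\ref{t2.5} gives a positive answer to~(2).

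Sections~\ref{c3} and~\ref{c4} determine the geometry of $\MM^T$. For every $T$ it is a reduced local complete intersection of pure dimension $r^2$, and each of its points is a limit of semisimple points (Theorem~\ref{t3.1}). If $T$ is not scalar, its connected components are irreducible and are distinguished by one number (Theorem~\ref{t4.3}). This contrasts with the regular singular part, which in rank~2 consists of infinite chains of curves or surfaces \cite[Theorem~7.4]{He21}.

Section~\ref{c5} contains the classification. Theorem~\ref{t5.1} says that a semisimple $(TE)$-structure extends across a hypersurface in $M$ as soon as its flat bundle and the characteristic polynomial of $\UU$ extend. The extension is a reflexive sheaf. It is a vector bundle outside codimension~2 in $M$, and it becomes one after a local modification of $M$. Theorem~\ref{t5.2} concludes that the reflexive structures with given characteristic polynomial are the fixed points of a subgroup of the braid group on an explicit manifold of dimension $r(r-1)$. In rank~2 the corresponding lists are the semisimple cases in \cite[Theorems~6.3 and~8.5]{He21}. For the other generic types we have only the description by horizontal maps.

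Section~\ref{c6} glues all marked $(TE)$-structures with primitive Higgs field to one Hausdorff $F$-manifold. It contains the moduli space of marked singularities. Gauss and Hertling proposed such a thickening as an approach to (3) \cite[Section~1.2]{GH18}. For the simple and the simple elliptic singularities a thickening is studied in \cite{HR18}.

The closest earlier work is the following. Hertling's moduli space builds on \cite{HS10}. Moduli spaces of irregular connections whose formal types are fixed or do not degenerate are constructed in \cite{Bo01,Bo14,BS13}. Frenkel and Zhu \cite{FZ10} bound the dimension of the space of lattices in one fixed formal connection. Coalescing eigenvalues of a pole part which stays diagonalizable are treated in \cite{CDG19,Sa21}. Theorem~\ref{t5.1} needs no assumption on the limit of $\UU$. Several tools are borrowed. Section~\ref{c2} uses Kuranishi's slice method, and Section~\ref{c3} an argument of Harder--Narasimhan type. Section~\ref{c5} combines the Laplace transformation of \cite{BJL81} with Deligne's extension \cite{De70}. Related results on confluences of Fuchsian singularities are in \cite{Bol98}.

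\section{Marked $(TE)$-structures and their moduli space}\label{c2}

\subsection{Definitions}

Base manifolds $M$ are connected.

\begin{Definition}\label{t2.1}
(a) A \emph{$(TE)$-structure} of rank $r$ over $M$ is a holomorphic vector bundle $H\to\C\times M$ of rank $r$ with a flat connection $\nabla$ on $\C^*\times M$ such that $z^2\nabla_{\pa_z}$ and all $z\nabla_X$, $X\in\mathcal T_M$, preserve $\OO(H)$. On $K:=H|_{\{0\}\times M}$ they induce the \emph{pole part} $\UU$ and the \emph{Higgs field} $C_X$. The \emph{characteristic polynomial} is
\[p:=\det(x-\UU)\in\OO(M)[x].\]
The structure is \emph{semisimple} at $t\in M$ if $p(\cdot,t)$ has $r$ different roots, and \emph{generically semisimple} if this holds for some $t$. The Higgs field is \emph{primitive} if locally there is a section $\zeta$ of $K$ such that $X\mapsto C_X\zeta$ is an isomorphism $TM\to K$.

(b) A \emph{marking} is a flat basis $\ul f$ of $H|_{\{1\}\times M}$. It extends to a multivalued flat basis on $\C^*\times M$ with $\ul f(ze^{2\pi\ii})=\ul f(z)T$. The matrix $T\in\GL_r(\C)$ is the \emph{monodromy}.

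(c) A \emph{family} of marked $(TE)$-structures over a complex space $X$ consists of a vector bundle $H$ on $\C\times X$, an $\OO_X$-linear operator $z^2\nabla_{\pa_z}\colon\OO(H)\to\OO(H)$ which satisfies the Leibniz rule, and a basis $\ul f$ of $H|_{\{1\}\times X}$. Parallel transport in $z$ extends $\ul f$ and defines the monodromy, which is now a morphism $X\to\GL_r(\C)$.
\end{Definition}

Part (b) is a marking by the reference pair $(\C^r,T)$ in the sense of \cite[Definition~3.25]{He21}. A family with constant monodromy is a family in the sense of \cite[Definition~3.26(a)]{He21} with the additional condition $z^2\nabla_{\pa_z}\OO(H)\subset\OO(H)$. Hertling asked whether this condition is useful \cite[Remarks~3.27(iii)]{He21}.

\begin{Remark}\label{t2.2}
Let $\ul v$ be a basis of $H$. Write $\ul v=\ul f\,\Psi$ and $z^2\nabla_{\pa_z}\ul v=\ul v\,B$ with $B=\sum_{k\geq0}B^{(k)}z^k$. Then
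\begin{equation}\label{2.1}
z^2\pa_z\Psi=\Psi B,\qquad \Psi(ze^{2\pi\ii})=T^{-1}\Psi(z).
\end{equation}
For a $(TE)$-structure also $\nabla_X\ul v=\ul v\,\Psi^{-1}X(\Psi)$. The basis $\ul v\,g$ has the matrices $\Psi g$ and
\begin{equation}\label{2.2}
\wt B=g^{-1}Bg+z^2g^{-1}\pa_zg .
\end{equation}
Over a point, if $g$ is only meromorphic at $0$ and $\wt B$ is holomorphic, then
\begin{equation}\label{2.3}
\tr\wt B^{(1)}=\tr B^{(1)}+\ord_0\det g .
\end{equation}
In particular $\rho^{(1)}:=\frac1r\tr B^{(1)}$ is an invariant. It satisfies $\det T=e^{-2\pi\ii r\rho^{(1)}}$.

Structures and morphisms which are given on a disc around $z=0$ extend uniquely to $\C$ by parallel transport. For structures $H,H'$ over a point, $\Hom(H,z^jH')$ denotes the space of flat homomorphisms $H\to H'$ which vanish at $0$ to order at least $j$.
\end{Remark}

\subsection{The moduli space}

\begin{Theorem}\label{t2.3}
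The functor of isomorphism classes of families of marked $(TE)$-structures of rank $r$ is represented by a connected Hausdorff complex manifold $\MM_r$ of dimension $2r^2$ with countable topology. The fibre $\MM^T$ of the monodromy map $\MM_r\to\GL_r(\C)$ represents the families with constant monodromy $T$.
\end{Theorem}

\begin{proof}
The second statement follows from the first. The proof of the first has three steps.

\emph{Step 1: A free and proper action.} Let $\cA$ be the Banach algebra of $r\times r$ matrix functions which are continuous on $|z|\leq2$ and holomorphic inside. Let $\cA^1$ be the Banach algebra of those $g\in\cA$ with $\pa_zg\in\cA$, and let $\GG$ be its group of units. A point $b=(B,P)$ of $\BB:=\cA\times\GL_r(\C)$ determines the solution $\Psi_b$ of $z^2\pa_z\Psi=\Psi B$ with $\Psi(1)=P$, and thus a marked $(TE)$-structure over a point. All of them arise in this way.

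The group $\GG$ acts holomorphically by $(B,P)g:=(\wt B,Pg(1))$ with $\wt B$ as in \eqref{2.2}. We have $\Psi_{bg}=\Psi_bg$, so the action is free. If $b$ and $\wt b$ give isomorphic marked structures, then $g=\Psi_b^{-1}\Psi_{\wt b}$ is holomorphic and invertible on $|z|<2$. The differential equations show that $g^{\pm1}$ and their derivatives are continuous up to the boundary. So $\MM_r:=\BB/\GG$ is the set of isomorphism classes.

Suppose $b_n\to b$ and $b_ng_n\to\wt b$. Solutions of linear differential equations depend continuously on the coefficients and initial values. So $g_n=\Psi_{b_n}^{-1}\Psi_{b_ng_n}$, its inverse and their derivatives converge uniformly on $|z|=2$. The maximum principle gives
\begin{equation}\label{2.4}
g_n\to g\in\GG\qquad\text{with}\quad bg=\wt b .
\end{equation}
Thus the orbit relation is closed. The projection $\pi\colon\BB\to\MM_r$ is open, and $\BB$ is connected and separable. Therefore $\MM_r$ is Hausdorff and connected and has countable topology.

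\emph{Step 2: Slices.} The differential of the orbit map at $b=(B,P)$ is
\[\cA^1\to\cA\oplus M_{r\times r}(\C),\qquad \xi\mapsto\big(z^2\pa_z\xi+[B,\xi],\,P\xi(1)\big).\]
It is injective by uniqueness for initial value problems. Without the term $[B,\xi]$ it is injective with image $z^2\cA\oplus M_{r\times r}(\C)$. That term is a compact operator by the theorem of Arzel\`a--Ascoli. So the image is closed of codimension $2r^2$.

Choose $b$ in its orbit such that $B$ is entire. Polynomials are dense in $\cA$, so the image has a complement which consists of polynomial elements. Let $S$ be a small neighbourhood of $b$ in the affine space through $b$ parallel to this complement. By the inverse function theorem, $S\times\GG\to\BB$ is locally biholomorphic along $S\times\{1\}$, and by equivariance everywhere.

It is injective if $S$ is small. Indeed, if $s_ng_n=s_n'$ with $s_n,s_n'\to b$ in $S$, then $g_n\to1$ by \eqref{2.4}, and local injectivity gives $g_n=1$ for large $n$. So the slices $S$ are charts of $\MM_r$ with holomorphic transition maps, and $\pi$ is a holomorphic principal bundle.

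\emph{Step 3: The universal property.} A holomorphic map from a manifold to $\BB$ defines a family. Two maps which differ by a holomorphic map to $\GG$ define isomorphic families. A family has no nontrivial automorphisms, as they fix $\ul f$. So the families over the slices glue to a family over $\MM_r$, and the family defined by a map $\beta$ to $\BB$ is induced from it via $\pi\circ\beta$.

Consider a family over $X$ and a point $x\in X$. We work locally, so $X$ is defined in a polydisc $U$ by an ideal $(h_1,\dots,h_m)$. By Cartan's Theorem~B, a basis of $H|_{\C\times\{x\}}$ extends to sections of $H$. After shrinking $U$ they form a basis on $\{|z|<3\}\times X$. Lift their matrices $B$ and $\Psi(1)$ from $X$ to $U$. This gives a map $\beta\colon U\to\BB$, and $\pi\circ\beta|_X$ induces the given family.

Suppose that two morphisms $X\to\MM_r$ induce isomorphic families. They agree at $x$, so they lift to maps $\beta_1,\beta_2\colon U\to S$ to one slice. The isomorphism is a matrix on $\C\times X$. Lift it to a matrix $g$ on $\C\times U$, which we may assume invertible for $|z|<3$. Theorem~B gives $\beta_1g-\beta_2=\sum h_jc_j$ with holomorphic maps $c_j\colon U\to\cA\oplus M_{r\times r}(\C)$. Integrating $\mathrm d\pi$ along the segment from $\beta_2$ to $\beta_1g$ shows
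\[\pi\circ\beta_1=\pi\circ(\beta_1g)\equiv\pi\circ\beta_2\mod(h_1,\dots,h_m).\]
So the local classifying morphisms are unique, and they glue.
\end{proof}

\subsection{$(TE)$-structures over manifolds}

Apply Theorem~\ref{t2.3} to the double point $\varepsilon^2=0$. A first order deformation of $H\in\MM^T$ with constant monodromy has a matrix $\Psi(1+\varepsilon\xi)$. So the Zariski tangent space is
\begin{equation}\label{2.5}
T_H\MM^T=\frac{\{\xi\in M_{r\times r}(\OO(\C^*))\mid z^2\pa_z\xi+[B,\xi]\text{ is holomorphic at }0\}}{M_{r\times r}(\OO(\C))}.
\end{equation}
We call a tangent vector \emph{horizontal} if $\xi$ has at most a simple pole at $0$. The residue identifies the horizontal vectors with the endomorphisms of $K$ which commute with $\UU$. A holomorphic map to $\MM^T$ is \emph{horizontal} if its differential has horizontal values.

\begin{Theorem}\label{t2.4}
The isomorphism classes of marked $(TE)$-structures over $M$ with monodromy $T$ correspond bijectively to the horizontal maps $\varphi\colon M\to\MM^T$. The differential of $\varphi$ is the Higgs field.
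\end{Theorem}

\begin{proof}
A map $\varphi\colon M\to\MM^T$ is a family with constant monodromy. Declaring $\ul f$ flat gives a flat connection on $\C^*\times M$. It is a $(TE)$-structure if and only if each matrix $\Psi^{-1}X(\Psi)$ has at most a simple pole along $z=0$. This can be checked for each $t\in M$ separately, using Laurent coefficients. In \eqref{2.5}, $\mathrm d\varphi(X)$ is the class of $\Psi^{-1}X(\Psi)$, whose residue is $C_X$.
\end{proof}

Let $V^0$ be the logarithmic lattice in the flat bundle with monodromy $T$ whose residue has eigenvalues with real parts in $[0,1)$, and put $V^k:=z^kV^0$. A family of regular singular structures is \emph{good} if for some $k$ all lattices $\OO(H|_{\C\times\{t\}})_0$ contain $V^k$ with one and the same finite codimension \cite[Definition~3.26(b)]{He21}.

\begin{Theorem}\label{t2.5}
Every marked regular singular $(TE)$-structure over a manifold $M$ is a good family.
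\end{Theorem}

\begin{proof}
Let $M_k$ be the set of $t$ with $V^k\subset\OO(H|_{\C\times\{t\}})_0\subset V^{-k}$. Locally in $M$, a basis of $H$ differs from a basis of $V^0$ by an invertible holomorphic matrix $g$ on $\C^*\times M$. The set $M_k$ is defined by the vanishing of Laurent coefficients of $g$ and $g^{-1}$, so it is a closed analytic set. The union of all $M_k$ is $M$. By Baire's theorem and connectedness, $M_k=M$ for some $k$.

The codimension of $V^k$ is $kr-\ord_0\det g(\cdot,t)$. By \eqref{2.3} this integer depends continuously on $t$. So it is constant.
\end{proof}

\section{$(TE)$-structures with fixed monodromy}\label{c3}

\begin{Theorem}\label{t3.1}
{\rm(a)} The monodromy map $\MM_r\to\GL_r(\C)$ is surjective and flat. Each fibre $\MM^T$ is a reduced local complete intersection of pure dimension $r^2$.

{\rm(b)} The semisimple structures form a smooth dense open subset of $\MM^T$.

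{\rm(c)} $\MM^T$ is singular at $H$ if and only if $\Hom(H,z^2H)\neq0$.
\end{Theorem}

The proof is given after two lemmata.

\begin{Lemma}\label{t3.2}
{\rm(a)} The cokernel of the differential of the monodromy map at $H$ is dual to $\Hom(H,z^2H)$.

{\rm(b)} If $\Hom(H,zH)=0$, the map $(T,B^{(0)})\colon\BB\to\GL_r(\C)\times M_{r\times r}(\C)$ is a submersion at the points above $H$.

{\rm(c)} If $H$ is semisimple, then $\Hom(H,zH)=0$.
\end{Lemma}

\begin{proof}
Write a first order variation of $\Psi$ as $\eta\Psi$. Then $\eta(1)$ is arbitrary, and \eqref{2.1} gives $\pa_z\eta=z^{-2}\Psi\,\delta B\,\Psi^{-1}$. As $T^{-1}=\Psi(e^{2\pi\ii})\Psi(1)^{-1}$, we obtain
\begin{equation}\label{3.1}
\delta(T^{-1})\,T=\eta(1)-T^{-1}\eta(1)T+\oint_{|z|=1}\Psi\,\delta B\,\Psi^{-1}\frac{\mathrm dz}{z^2}.
\end{equation}
Let $j\in\{0,1\}$ and allow all $\delta B\in z^j\cA$. A matrix $F$ annihilates all values of \eqref{3.1} under the trace pairing if and only if it commutes with $T$ and the univalued matrix $\phi=\Psi^{-1}F\Psi$ satisfies
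\[\oint\tr(\phi\,\delta B)\,z^{-2}\,\mathrm dz=0\qquad\text{for all }\delta B\in z^j\cA.\]
This says $\phi\in\Hom(H,z^{2-j}H)$. The case $j=0$ is (a). The case $j=1$ shows that under the hypothesis of (b) all variations of $T$ are reached with $\delta B^{(0)}=0$. This proves (b).

For (c) let $B^{(0)}$ be diagonal. Let $\phi=\phi_kz^k+\phi_{k+1}z^{k+1}+\cdots$ with $k\geq1$ solve $z^2\pa_z\phi+[B,\phi]=0$. Then $[B^{(0)},\phi_k]=0$, so $\phi_k$ is diagonal. The next equation is
\[k\phi_k+[B^{(1)},\phi_k]+[B^{(0)},\phi_{k+1}]=0.\]
Its diagonal part gives $\phi_k=0$.
\end{proof}

A \emph{substructure} of $H$ is a subbundle which is preserved by $z^2\nabla_{\pa_z}$.

\begin{Lemma}\label{t3.3}
If $\Hom(H,zH)\neq0$, there is a substructure $0\neq H_1\neq H$ such that $H_2:=H/H_1$ satisfies $\Hom(H_1,zH_2)=0$.
\end{Lemma}

\begin{proof}
Put $\rho(H):=\operatorname{Re}\rho^{(1)}$. The product of rank and $\rho$ is additive in exact sequences. By \eqref{2.3}, $\rho$ does not decrease when one passes to a sublattice of the same rank, and $\rho(zH)=\rho(H)+1$.

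First we show that $\rho$ takes only finitely many values on the substructures of $H$. The determinant of a substructure of rank $k$ has a generator $s\in\OO(\Lambda^kH)_0$ with $s(0)\neq0$ and $z^2\nabla_{\pa_z}s=(u+\alpha z)s$. Its value of $\rho$ is $\operatorname{Re}\alpha/k$. Here $u$ is an eigenvalue of the pole part of $\Lambda^kH$, and $e^{-2\pi\ii\alpha}$ is an eigenvalue of its monodromy. Fix these two eigenvalues. Then the flat sections $e^{u/z}z^{-\alpha}s$ for different $\alpha$ have different orders at $0$, so they are linearly independent over $\C$. Thus only finitely many $\alpha$ occur.

Choose a substructure $H_1\neq0$ with minimal value $\rho_0$. By additivity, every nonzero torsion free quotient of $H_1$ has $\rho\leq\rho_0$, and every nonzero invariant submodule of $H$ or of $H_2$ has $\rho\geq\rho_0$. So the image of a nonzero flat map from $H_1$ to $zH$ or $zH_2$ would satisfy $\rho_0+1\leq\rho\leq\rho_0$. There is no such map. In particular $H_1\neq H$.
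\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3.1}]
Logarithmic structures show that the monodromy map is surjective. Let $N^T\subset\MM^T$ be the analytic set of points which are not semisimple. It is sufficient to prove
\begin{equation}\label{3.2}
\dim N^T\leq r^2-1.
\end{equation}
Indeed, $\MM^T$ is defined by $r^2$ equations, so each component has dimension at least $r^2$. By Lemma~\ref{t3.2}, $\MM^T\setminus N^T$ is smooth of dimension $r^2$. So \eqref{3.2} gives (b) and shows that $\MM^T$ is a generically reduced local complete intersection. It is therefore reduced. A map between manifolds whose fibres have the expected dimension is flat. This gives (a), and (c) follows from Lemma~\ref{t3.2}(a).

We prove \eqref{3.2} by induction on $r$. For $r=1$ the set is empty. Near a point with $\Hom(H,zH)=0$, Lemma~\ref{t3.2} shows that $\MM^T$ is smooth of dimension $r^2$ and that the discriminant of $p$ does not vanish identically on it. So \eqref{3.2} holds there. For the other points we use Lemma~\ref{t3.3}.

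Fix $r=r_1+r_2$ with $r_1,r_2\geq1$. Steps 1 and 2 in the proof of Theorem~\ref{t2.3} work without change for block upper triangular matrices $B$, $P$, $g$. They give a manifold $\MM_{r_1,r_2}$ of dimension $2(r_1^2+r_2^2+r_1r_2)$ with countable topology and with a holomorphic map to $\MM_r$. The two diagonal blocks and the upper right block of the monodromy define a map
\[\kappa=(H_1,H_2,T_{12})\colon\ \MM_{r_1,r_2}\to\MM_{r_1}\times\MM_{r_2}\times M_{r_1\times r_2}(\C).\]
Apply \eqref{3.1} to variations of the upper right blocks of $B$ and $P$ only. An $r_2\times r_1$ matrix $F$ annihilates them if and only if $T_2F=FT_1$ and $\Psi_2^{-1}F\Psi_1\in\Hom(H_1,z^2H_2)$. So the open set $\MM^\circ$ on which $\kappa$ is a submersion contains all points with $\Hom(H_1,zH_2)=0$. The fibres of $\kappa|_{\MM^\circ}$ have dimension $r_1r_2$.

Fix a block triangular matrix $T'$ with diagonal blocks $T_1,T_2$. By induction, $\MM^{T_1}\times\MM^{T_2}$ has pure dimension $r_1^2+r_2^2$, and the pairs of semisimple structures are dense in it. Replacing $\Psi_1$ by $e^{c/z}\Psi_1$ shifts the eigenvalues of the first pole part and keeps $T_1$. So the pairs for which all $r$ eigenvalues differ are also dense. Therefore the points of $\MM^\circ$ with monodromy $T'$ which are not semisimple form an analytic set of dimension at most
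\[r_1^2+r_2^2-1+r_1r_2 .\]

Finally we vary the space of flat sections of $H_1$. Cover the Grassmannian of $r_1$-planes in $\C^r$ by finitely many charts $W\cong\C^{r_1r_2}$, with holomorphic maps $h\colon W\to\GL_r(\C)$ such that $w=h(w)(\C^{r_1}\times0)$. The analytic set
\[\{(w,y)\in W\times\MM^\circ\mid y\text{ has monodromy }h(w)^{-1}Th(w)\text{ and is not semisimple}\}\]
has dimension at most $r_1^2+r_2^2+2r_1r_2-1=r^2-1$. Changing the marking by $h(w)$ maps it holomorphically to $N^T$. By Lemma~\ref{t3.3}, the finitely many images contain all points of $N^T$ with $\Hom(H,zH)\neq0$. So $N^T$ has $2r^2$-dimensional Hausdorff measure zero. This proves \eqref{3.2}.
\end{proof}

\section{Semisimple $(TE)$-structures}\label{c4}

Let $\PP_r$ be the space of monic polynomials of degree $r$ without multiple roots. Fix a base point $p^0$ whose roots satisfy $\operatorname{Im}u_1<\dots<\operatorname{Im}u_r$. The braid group $\mathrm{Br}_r=\pi_1(\PP_r,p^0)$ is generated by the clockwise half twists $\sigma_i$ of $u_i$ and $u_{i+1}$.

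\begin{Definition}\label{t4.1}
The space $\cS^T$ of \emph{Stokes data} consists of the tuples $(\C y_1,\dots,\C y_r,\alpha_1,\dots,\alpha_r)$ with $\alpha_i\in\C$, where $(y_1,\dots,y_r)$ is a basis of $\C^r$ in which $T$ has a matrix
\[\operatorname{diag}\big(e^{-2\pi\ii\alpha_1},\dots,e^{-2\pi\ii\alpha_r}\big)\,S_-S_+ .\]
Here $S_-$ and $S_+$ are unipotent lower and upper triangular matrices.
\end{Definition}

The condition says that the $k$-th leading principal minor of this matrix is $e^{-2\pi\ii(\alpha_1+\dots+\alpha_k)}$ for each $k$. Then $S_\pm$ are determined by the basis. Let $L^T$ be the manifold of tuples of lines for which all these minors are nonzero. It is connected of dimension $r(r-1)$, and $\cS^T\to L^T$ is a covering with group $\Z^r$. We recall the classical theory in this notation.

\begin{Theorem}[{\cite{Ma83}, \cite[II.5, II.6 and Theorem~III.2.10]{Sa02}, \cite[Appendix~F]{Du96}, \cite{Bo01}}]\label{t4.2}
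{\rm(a)} A marked $(TE)$-structure over a point with polynomial $p^0$ has a formal basis with $z^2\nabla_{\pa_z}\wh v_i=(u_i+\alpha_iz)\wh v_i$. There are unique flat sections $\ul f\,y_i$ with the asymptotic expansions $e^{u_i/z}z^{-\alpha_i}\wh v_i$ on $|\arg z|\leq\pi/2$. This gives a bijection from the fibre of $\MM^T$ over $p^0$ to $\cS^T$. The Stokes data depend holomorphically on parameters.

{\rm(b)} Let $M$ be simply connected, $p\colon M\to\PP_r$ holomorphic and $t^1\in M$. Each marked $(TE)$-structure over $t^1$ with polynomial $p(t^1)$ extends uniquely to one over $M$ with polynomial $p$.

{\rm(c)} Continuation along $\sigma_i$ replaces
\begin{equation}\label{4.1}
(y_i,y_{i+1},\alpha_i,\alpha_{i+1})\quad\text{by}\quad\big(y_{i+1}-(S_+)_{i,i+1}\,y_i,\ y_i,\ \alpha_{i+1},\ \alpha_i\big)
\end{equation}
and keeps the other entries.
\end{Theorem}

\begin{Theorem}\label{t4.3}
{\rm(a)} Suppose that $T$ is not scalar. For each $\rho\in\C$ with $e^{-2\pi\ii r\rho}=\det T$, the open and closed subspace $\{\rho^{(1)}=\rho\}$ of $\MM^T$ is irreducible.

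{\rm(b)} If $T=\lambda\cdot\mathbf 1_r$, the irreducible components of $\MM^T$ correspond to the unordered tuples $(\alpha_1,\dots,\alpha_r)$ with $e^{-2\pi\ii\alpha_i}=\lambda$.
\end{Theorem}

\begin{proof}
By Theorem~\ref{t3.1}(b), the irreducible components correspond to the connected components of the semisimple locus. By Theorem~\ref{t4.2}(b), each of these meets the fibre over $p^0$. This fibre is a manifold by Lemma~\ref{t3.2}, so the holomorphic bijection in Theorem~\ref{t4.2}(a) is biholomorphic.

(a) We have $\sum\alpha_i=r\rho^{(1)}$. Let $I\subset\Z^r$ be the group of translations which preserve the components of $\cS^T$. It is sufficient to show that $I$ contains all vectors with sum zero. By \eqref{4.1}, $I$ is invariant under permutations.

As $T$ is not scalar, its matrix has an entry $T_{12}\neq0$ at a generic point of $L^T$. Replace $y_1$ by $y_1+cy_2$. The first minor becomes $T_{11}+cT_{12}$, and the others do not change. A loop of $c$ around the zero of the first minor shows $(1,-1,0,\dots,0)\in I$. This proves (a).

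(b) Here $\cS^T$ is the product of $L^T$ and the discrete set of tuples $\alpha$. The unordered tuple is locally constant on the semisimple locus, and the braids realize all permutations.
\end{proof}

\section{Generically semisimple $(TE)$-structures}\label{c5}

\subsection{Classification results}

A \emph{reflexive $(TE)$-structure} over $M$ is defined as in Definition~\ref{t2.1}(a), except that along $z=0$ the sheaf $\OO(H)$ is only required to be coherent and reflexive. A reflexive sheaf on a manifold is locally free outside codimension~3, and it is determined by its restriction to the complement of any analytic set of codimension~2 \cite[V.5]{Ko87}. So a reflexive $(TE)$-structure is a $(TE)$-structure over $M\setminus Y$ for an analytic set $Y$ of codimension at least~2. Its characteristic polynomial is holomorphic on $M$. If $\dim M=1$, it is a $(TE)$-structure over all of $M$.

\begin{Theorem}\label{t5.1}
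Let $Z\subsetneq M$ be a closed analytic subset, and let $H$ be a generically semisimple $(TE)$-structure over $M\setminus Z$. Suppose that its characteristic polynomial extends holomorphically to $M$ and that its flat bundle extends to a flat bundle on $\C^*\times M$.

{\rm(a)} $H$ extends uniquely to a reflexive $(TE)$-structure over $M$.

{\rm(b)} Each point of $M$ has a neighbourhood with a smooth proper modification $M'$ such that the pull back of $H$ extends to a $(TE)$-structure over $M'$.
\end{Theorem}

The proof is given in Section~\ref{c5.2}. First we draw the conclusion.

Let $p\in\OO(M)[x]$ be monic of degree $r$ with a discriminant which is not identically zero. Let $M^*$ be the set where the discriminant does not vanish. Choose $t^1\in M^*$ and a path from $p(t^1)$ to $p^0$ in $\PP_r$. The image $\Gamma_p\subset\mathrm{Br}_r$ of $\pi_1(M^*,t^1)$ is the \emph{braid monodromy group} of $p$. It acts on $\cS^T$ by \eqref{4.1}.

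\begin{Theorem}\label{t5.2}
The isomorphism classes of marked reflexive $(TE)$-structures over $M$ with monodromy $T$ and characteristic polynomial $p$ correspond bijectively to the fixed points of $\Gamma_p$ in $\cS^T$. In particular, if $\dim M=1$, these fixed points classify the marked $(TE)$-structures with the given $T$ and $p$.
\end{Theorem}

\begin{proof}
By Theorem~\ref{t4.2}, the marked structures with polynomial $p$ over the universal covering of $M^*$ correspond to the points of $\cS^T$. By Theorem~\ref{t2.4} they are horizontal maps to $\MM^T$. Such a map descends to $M^*$ if and only if the point is fixed by $\Gamma_p$. The flat bundle of a marked structure over $M^*$ is a pull back from $\C^*$, so it extends. Now apply Theorem~\ref{t5.1}(a).
\end{proof}

\begin{Remarks}\label{t5.3}
(i) If $M$ is simply connected, markings exist. The unmarked structures correspond to the orbits of the centralizer of $T$ on the set of fixed points. Germs $(M,t^0)$ are covered by taking a small ball.

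(ii) For given $T$ and $p$ there are at most $r(r-1)$ parameters. So a functional parameter as in \cite[Section~9]{He21} cannot occur in the generically semisimple case.

(iii) Let $M$ be a disc and $p=\prod_i(x-t^ku_i)$ with $k\geq1$. Then $\Gamma_p$ is generated by the $k$-th power of the full twist. The full twist acts on the lines by $T^{\pm1}$, see \cite[Lemma~5.2]{He21}. So the fixed points are the Stokes data whose lines are eigenlines of $T^k$. For $r=2$ this means that $S_\pm=\mathbf 1_2$ or that $T^k$ is scalar. This agrees with \cite[Theorems~6.2 and~6.3]{He21} for $k_1+k_2=2k$.

(iv) Theorem~\ref{t5.1} explains the rank~2 observation in \cite[Remarks~8.8(ii)]{He21}. By the example in \cite[Remarks~8.8(v)]{He21}, it fails without generic semisimplicity.
\end{Remarks}

\subsection{Proof of Theorem~\ref{t5.1}}\label{c5.2}

The bundle $H$ and the extended flat bundle glue to a vector bundle, again called $H$, on
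\[X^\circ:=(\C\times M)\setminus(\{0\}\times Z).\]
Let $\HH$ be the direct image of $\OO(H)$ on $\C\times M$. It is preserved by $z^2\nabla_{\pa_z}$ and $z\nabla_X$, and it is the only possible reflexive extension. We have to show that it is coherent and reflexive. For this we construct many sections of $H$ on $X^\circ$.

The question is local, so let $M$ be a polydisc. We may shrink it around its centre. Enlarging $Z$ does not change $\HH$. So let $Z$ be a hypersurface such that $H$ is semisimple on $M^*:=M\setminus Z$. Put $D:=\{p=0\}\subset\C\times M$, and choose $c$ with $D\subset\{|x|<c\}\times M$.

Adding $\nu\,\mathrm dz/z$ to $\nabla$ changes neither $H$ nor $p$. So we may assume that $1$ is not an eigenvalue of $T$. Write $T=e^{-2\pi\ii R}$, where $R$ is a polynomial in $T$. Then $R+k$ is invertible for all $k\in\Z$. We extend $H$ over $z=\infty$ by the univalued basis $\ul f\,z^R$.

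\medskip\noindent
\emph{Step 1: Birkhoff normal forms up to meromorphic equivalence.} Near $t^1\in M^*$, the formal completion of $H$ along $z=0$ is in a unique way a sum $\bigoplus L_i$ of formal structures of rank~1 \cite[II.5.7 and II.5.8]{Sa02}. For $\mathbf k\in\Z^r$ let $H(\mathbf k)$ be the lattice in $\OO(H)[z^{-1}]$ with completion $\bigoplus z^{k_i}L_i$, unchanged at $\infty$. It is a $(TE)$-structure near $t^1$ with polynomial $p$. We claim that some $H(\mathbf k)$ is trivial on $\P^1\times\{t^1\}$. This is essentially Turrittin's theorem \cite{Tu63}.

Among the bundles $H(\mathbf k)$ of degree $-r$ on $\P^1\times\{t^1\}$, choose one with minimal $h^0=h^1$. Suppose that this number is positive. Dividing by a power of $z$, we find a global section which does not vanish at $0$. So for some $i$, increasing $k_i$ by $1$ lowers $h^0$ by $1$ and keeps $h^1$. The same argument for the Serre dual of the new bundle gives a $j$ such that decreasing $k_j$ by $1$ lowers $h^1$ by $1$. This contradicts minimality. So $H(\mathbf k)\cong\OO(-1)^r$, and decreasing all $k_i$ by $1$ proves the claim.

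The resulting bundle is trivial on $\P^1\times U$ for a neighbourhood $U\subset M^*$ of $t^1$. Let $\ul f\,\Psi_U$ be its global basis with $\Psi_U=z^R(\mathbf 1_r+O(z^{-1}))$. Comparing the poles at $0$ and $\infty$ gives
\begin{equation}\label{5.1}
z^2\pa_z\Psi_U=\Psi_U(B_U+zR),\qquad z\,\mathrm d_t\Psi_U=\Psi_UA_U .
\end{equation}
Here the matrix $B_U$ and the matrix $A_U$ of 1-forms depend only on $t\in U$, and $\det(x-B_U)=p$.

\medskip\noindent
\emph{Step 2: The Borel transformation.} For formal series with coefficient vectors $\sigma_k$ which are holomorphic in $t$, define
\[\sigma=\sum_{k\geq k_0}z^{R-k}\sigma_k\quad\longmapsto\quad\wh\sigma:=\sum_{k\geq k_0}x^{R-k-1}\,\Gamma(R-k)^{-1}\sigma_k .\]
This is a bijection between the two spaces of series. It commutes with $\mathrm d_t$, and the functional equation of $\Gamma$ gives
\begin{equation}\label{5.2}
\wh{z^{-1}\sigma}=\pa_x\wh\sigma,\qquad \wh{z^2\pa_z\sigma}=x\,\wh\sigma .
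\end{equation}
We have $\|\Gamma(R-k)\|\leq C^k/k!$ for $k\geq1$ and some $C$. So if $\wh\sigma$ converges on $\{|x|>c\}\times M$, then $\sigma$ converges on $\C^*\times M$.

Put $\Phi_U:=\wh{\Psi_U}$. From \eqref{5.1} and \eqref{5.2} we get for all $k\in\Z$
\begin{equation}\label{5.3}
\wh{z^k\Psi_U}\,(x-B_U)=\wh{z^{k+1}\Psi_U}\,(R+k).
\end{equation}
The case $k=-1$ and the second equation in \eqref{5.1} give
\begin{equation}\label{5.4}
\mathrm d\Phi_U=\Phi_U\,\omega_U,\qquad\omega_U:=(R-1)(x-B_U)^{-1}(\mathrm dx+A_U).
\end{equation}
Write $\Phi_U=x^{R-1}\sum_{k\geq0}\Phi_kx^{-k}$. Then $\Phi_0$ is invertible, and
\[(\operatorname{ad}R-k)\Phi_k=(R-k)\Phi_{k-1}B_U.\]
So the series converges for large $|x|$, locally uniformly in $t$. By \eqref{5.4} it converges and is invertible for $|x|>c$. In particular $\mathrm d+\omega_U$ is a flat connection on the trivial bundle over $(\C\times U)\setminus D$. Its $\mathrm dx$-part has simple poles along $D$ and at $x=\infty$, as $B_U$ has simple eigenvalues.

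\medskip\noindent
\emph{Step 3: A flat bundle on the complement of $D$.} On $U\cap U'$, the matrix $\Psi_U^{-1}\Psi_{U'}$ is meromorphic at $0$ and $\infty$, so it is a Laurent polynomial in $z$. By \eqref{5.3}, $\Phi_U^{-1}\Phi_{U'}$ has entries in $\OO_{U\cap U'}[x,p^{-1}]$, and by symmetry so has its inverse. These matrices form a cocycle and are compatible with the connections, since this holds for $|x|>c$. They define a flat bundle $E$ on $(\C\times M^*)\setminus D$.

On $\{|x|>c\}\times M^*$, the local bases of $E$ are $\ul e\,\Phi_U$ for one multivalued flat basis $\ul e$, and $\ul e\,x^R$ is univalued. So there $E$ has no monodromy around $\C\times Z$. Each irreducible component of $(\C\times Z)\setminus D$ meets $\{|x|>c\}\times M$, and all small loops around one component are conjugate. Therefore $E$ extends to a flat bundle on $(\C\times M)\setminus D$.

Resolve the singularities of $D$ in $\P^1\times M$, take Deligne's canonical extension \cite[II.5]{De70}, and take the direct image. This gives a coherent extension of $E$ to $\P^1\times M$. Its sections have moderate growth along $x=\infty$ and at generic points of $D$. After shrinking $M$, its twist by a high multiple of $\{\infty\}\times M$ is generated by finitely many global sections \cite{GR58}. So $E$ is generated by finitely many sections $\ul e\,\tau_1,\dots,\ul e\,\tau_N$ with these growth properties. Each $\tau_n$ is a series of the form $\wh\sigma$ which converges on $\{|x|>c\}\times M$.

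\medskip\noindent
\emph{Step 4: Sections which generate $H$ on $\C^*\times M$.} Fix a small set $U$ as in Step~1 around a generic point of $M^*$. The vector $\Phi_U^{-1}\tau_n$ is univalued on $(\C\times U)\setminus D$ and has moderate growth along $D$ and at $\infty$. After multiplying $\tau_n$ by a power of $p$, it is a polynomial $\sum_jx^ja_j$ with $a_j\in\OO(U)^r$.

Let $\sigma^{(n)}$ be the series with Borel transform $\tau_n$. It converges on $\C^*\times M$. Over $U$, \eqref{5.2} gives
\[\sigma^{(n)}=\sum_j(z^2\pa_z)^j\,\Psi_U\,a_j .\]
So the section $\ul f\,\sigma^{(n)}$ of $H$ on $\C^*\times M$ is meromorphic along $\{0\}\times U$. For some $m$, $z^m\ul f\,\sigma^{(n)}$ is holomorphic there. The identity theorem for its Laurent coefficients shows that it is holomorphic along all of the connected set $\{0\}\times M^*$. Thus it belongs to
\[\Sigma:=\Gamma(X^\circ,\OO(H)).\]

Fix $(z_0,t)\in\C^*\times M$ and a branch of $\ul f$ there. Let $V\subset\C^r$ be the span of the vectors $\sigma(z_0,t)$ with $\ul f\,\sigma\in\Sigma$. As $\Sigma$ is stable under $z^2\nabla_{\pa_z}$, the space $V$ contains all their $z$-derivatives. So it contains all values $\sigma(z,t)$ on all branches. Hence it is invariant under $T$, and so under $R$. It follows that $V$ contains the coefficients $\sigma^{(n)}_k(t)$, and then the values $\tau_n(x,t)$ for $|x|>c$. These span $\C^r$. So $\Sigma$ generates $H$ on $\C^*\times M$.

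\medskip\noindent
\emph{Step 5: $\Sigma$ generates $H$ at generic points of $z=0$.} Near a point of $M^*$, let $u_i$ be the root of $p$ which belongs to $L_i$. Let $k_i\geq0$ be maximal such that the $L_i$-components of all sections in $\Sigma$ lie in $z^{k_i}L_i$. It is finite, because by Step~4 some $r$ sections have a nonzero determinant. By the identity theorem it is a locally constant function on $D\cap(\C\times M^*)$. So the coefficients of
\[q(x):=\prod_{i\colon k_i=0}(x-u_i)\]
are univalued and bounded on $M^*$. They extend holomorphically to $M$.

The operator $z^2\nabla_{\pa_z}$ acts on $z^kL_i/z^{k+1}L_i$ by $u_i$. Therefore $z^{-1}q(z^2\nabla_{\pa_z})$ maps $\Sigma$ to $\Sigma$. If some $k_i$ were positive, this operator would produce a section whose $L_i$-component has order $k_i-1$, since $q(u_i)\neq0$. So all $k_i$ vanish. At a generic $t$, the values of $\Sigma$ span a $\UU$-invariant subspace of $K_t$ which projects onto each eigenline. It is $K_t$.

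\medskip\noindent
\emph{Step 6: Proof of (a).} The dual of $H$ satisfies the same hypotheses. By Step~4 it has $r$ generically independent sections on $X^\circ$. By Hartogs' theorem they embed $\HH$ into $\OO_{\C\times M}^r$. The subsheaf $\HH_0\subset\HH$ which is generated by $\Sigma$ is coherent, by the Noether property of coherent sheaves \cite[5.6]{GR84}. By Steps~4 and~5 it equals $\OO(H)$ on $X^\circ$ outside codimension~2. So its double dual is a reflexive coherent extension of $\OO(H)$, and thus it equals $\HH$.

\medskip\noindent
\emph{Step 7: Proof of (b).} Consider $\HH$ on $\P^1\times M$. It is locally free outside $\{0\}\times Y$ for an analytic set $Y\subsetneq M$. After shrinking $M$, generators of a twist of its dual give an embedding $\HH\subset\OO(m)^N$ which is a subbundle outside $\{0\}\times Y$. By Hironaka's flattening theorem \cite{Hi75} and resolution of singularities, there is a smooth proper modification $M'\to M$ over which the strict transform $\mathcal Q$ of the cokernel is flat.

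The kernel $\HH'$ of $\OO(m)^N\to\mathcal Q$ on $\P^1\times M'$ is flat over $M'$. Its restriction to each fibre $\P^1$ is a subsheaf of $\OO(m)^N$, so it is locally free. Therefore $\HH'$ is locally free. It coincides with the pull back of $\HH$ outside the preimage of $\{0\}\times Y$, which has codimension at least~2. So on $\C\times M'$ it is preserved by $z^2\nabla_{\pa_z}$ and $z\nabla_X$.\hfill$\square$

\section{$F$-manifolds and marked singularities}\label{c6}

A $(TE)$-structure with primitive Higgs field makes its base an $F$-manifold with Euler field, see \cite[Theorem~3.14]{He21}. If it is marked, its map to $\MM^T$ is an immersion by Theorem~\ref{t2.4}. Let $\FF^T$ be the set of germs of horizontal submanifolds of $\MM^T$ with primitive Higgs field. Its topology is generated by the sets which consist of all germs of one such submanifold.

Let $M_\mu^{\rm mar}$ be the moduli space of marked singularities in one $\mu$-homotopy class \cite{He11}. The $(TE)$-structure of the universal unfolding of a singularity has rank $\mu$, is generically semisimple and has a primitive Higgs field \cite[Chapter~8]{He03}. Fix a basis of the reference Milnor lattice. Then a marking of the singularity gives a marking of this structure up to a sign. The sign does not affect the isomorphism class. So there is a natural map $M_\mu^{\rm mar}\to\FF^T$.

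\begin{Theorem}\label{t6.1}
{\rm(a)} $\FF^T$ is a Hausdorff $F$-manifold of dimension $r$ with Euler field, in general with uncountably many components. Each marked $(TE)$-structure with monodromy $T$ and primitive Higgs field is induced from it by a unique local isomorphism.

{\rm(b)} The generically semisimple components of $\FF^T$ correspond to the orbits of $\mathrm{Br}_r$ in $\cS^T$. The semisimple part of such a component is a covering of $\PP_r$ whose fibre is the orbit.

{\rm(c)} The map $M_\mu^{\rm mar}\to\FF^T$ is injective. The germ of $\FF^T$ at a marked singularity is the base space of its universal unfolding.
\end{Theorem}

\begin{proof}
(a) The submanifolds are charts. Germs at different points are separated because $\MM_r$ is Hausdorff. Two different germs at one point have connected closed representatives in a small ball of $\MM_r$. By the identity theorem these have no germ in common. So $\FF^T$ is Hausdorff. The pull back of the universal family to $\FF^T$ is a $(TE)$-structure with primitive Higgs field. A structure over $M$ as in (a) gives an immersion $\varphi\colon M\to\MM^T$. The only local isomorphism which lifts $\varphi$ maps $t$ to the image of the germ $(M,t)$.

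(b) By Theorem~\ref{t4.2}(b), exactly one germ passes through each semisimple point, and these germs form a covering of $\PP_r$ with the discrete fibre $\cS^T$. The semisimple part of a generically semisimple component is the complement of a proper analytic subset, so it is connected.

(c) The second statement is clear from (a). Suppose that two marked singularities give the same germ. Then their $F$-manifolds are isomorphic, compatibly with the marked $(TE)$-structures. An isomorphism between the $F$-manifolds of two singularities in the same number of variables comes from an isomorphism of the universal unfoldings \cite[Theorem~5.6]{He02}. So we may assume that the unfoldings are equal and that the markings differ by an automorphism $a$ of the $(TE)$-structure over the identity.

On $K$, $a$ commutes with the Higgs field. So it is multiplication by a function on the critical space of the unfolding, which is a connected manifold. The eigenvalues of the flat endomorphism $a$ are constant, so this function is a constant $\lambda$. Lemma~\ref{t3.2}(c) gives $a=\lambda\cdot\mathrm{id}$. As $a$ preserves the lattice, $\lambda=\pm1$. So the two marked singularities are equivalent.
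\end{proof}

\begin{Remark}
In these terms, the Torelli conjecture for marked singularities \cite[Conjecture~5.3]{He11} says that different germs in the image of $M_\mu^{\rm mar}$ have different base points in $\MM^T$. Theorem~\ref{t6.1} does not decide this.
\end{Remark}

\end{document}
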